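\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Kg}{\mathcal{K}_g}
\newcommand{\Cg}{\mathcal{C}_g}

\begin{document}

\title[Commutants in the Toeplitz algebra]{The commutants of analytic Toeplitz operators in the Toeplitz algebra of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak T$ be the Toeplitz algebra on a weighted Bergman space of the unit ball in $\C^n$. Call an analytic symbol $g$ rigid if the only members of $\mathfrak T$ that commute with $T_g$ are the analytic Toeplitz operators. Le proved that monomials involving all the variables are rigid. We determine all rigid polynomials when $n=2$, and all rigid weighted homogeneous polynomials for every $n$. It turns out that a generic polynomial in two variables of any degree $d\geq2$ is rigid. We also show that every non-constant function in the disk algebra is rigid.
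\end{abstract}
\maketitle

\section{Introduction}

Let $\B=\B_n$ be the open unit ball of $\C^n$, let $\Sp$ be its boundary, and let $\D$ be the unit disk. Fix $\alpha>-1$ and let $\nu_\alpha$ be the probability measure on $\B$ with density proportional to $(1-|z|^2)^\alpha$. The weighted Bergman space $H=A^2_\alpha$ is formed by the analytic functions in $L^2(\nu_\alpha)$. Polynomials are dense in $H$, and
\begin{equation}\label{point}
|f(z)|\leq(1-|z|^2)^{-\kappa}\|f\|,\qquad\kappa=(n+1+\alpha)/2,
\end{equation}
for $f\in H$ and $z\in\B$; see \cite[Chapter 2]{Zhu}. The ball algebra $A(\B)$ consists of the continuous functions on $\overline\B$ that are analytic on $\B$. By a \emph{curve} in a domain we mean a closed irreducible analytic subvariety of dimension one.

For $f\in L^\infty(\B)$, the Toeplitz operator $T_f$ is the compression to $H$ of multiplication by $f$. It is called analytic when $f\in H^\infty(\B)$. The $C^*$-algebra generated by all Toeplitz operators is denoted by $\mathfrak T$. We say that a bounded analytic map $g=(g_1,\dots,g_k):\B\to\C^k$ is \emph{rigid} if every $S\in\mathfrak T$ that commutes with $T_{g_1},\dots,T_{g_k}$ is an analytic Toeplitz operator. Our main concern is the case $k=1$. Axler, \v Cu\v ckovi\'c and Rao \cite{ACR} asked whether every non-constant symbol of one variable is rigid, and what happens in higher dimensions. The closest earlier results are the following.
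\begin{enumerate}
\item On the disk, $z^N$ is rigid (\v Cu\v ckovi\'c \cite{Cu}), and so is every non-constant polynomial (Tikaradze \cite{T1}, extending \cite{CF}). It is observed in \cite{T1} that an example of Cowen \cite{Cow} gives a non-constant function in $H^\infty(\D)$ that is not rigid.
\item On the ball, $z^L=z_1^{L_1}\cdots z_n^{L_n}$ is rigid if all $L_j\geq1$, while $(z_1,\dots,z_{n-1})$ is not (Le \cite[Theorem 1.1 and Proposition 2.4]{Le}). Tikaradze \cite{T3} carried the first statement over to strongly pseudoconvex complete Reinhardt domains.
\item On a smooth strongly pseudoconvex domain, a map into $\C^n$ is rigid if it is analytic past the boundary and its Jacobian is not identically zero (Tikaradze \cite{T2}).
\end{enumerate}

In this paper we replace the monomials in (2) by arbitrary polynomials when $n=2$, and by arbitrary weighted homogeneous polynomials for all $n$. In both cases we obtain necessary and sufficient conditions, and they do not involve $\alpha$. We begin with a theorem that assumes only continuity up to the boundary.

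\begin{theorem}\label{thm1}
Let $g=(g_1,\dots,g_k)$ be non-constant, with components in $A(\B)$. If $g$ is not rigid, then $g(Z)=g(\B)$ for some analytic subvariety $Z\neq\B$ of $\B$. Moreover, $g$ is rigid in each of the following cases.
\begin{enumerate}
\item The differential of $g$ has rank $n$ at some point. In particular, every non-constant function in the disk algebra is rigid.
\item $g=\psi(z^L)$, where $\psi$ is an analytic function of one variable and all $L_j\geq1$.
\end{enumerate}
\end{theorem}

A polynomial $g$ is \emph{weighted homogeneous} if there are positive integers $\gamma_1,\dots,\gamma_n,d$ such that $g(t\star z)=t^dg(z)$ for $t\in\C$, where $t\star z=(t^{\gamma_1}z_1,\dots,t^{\gamma_n}z_n)$.

\begin{theorem}\label{thm2}
Let $g\neq0$ be a weighted homogeneous polynomial on $\C^n$, and let $M\subset\Sp$ be the set on which $|g|$ attains its maximum over $\overline\B$. The following are equivalent.
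\begin{enumerate}
\item $g$ is rigid.
\item No non-zero analytic polynomial vanishes on $M$.
\item $M$ has real dimension $n$.
\end{enumerate}
\end{theorem}

For Le's monomials, $M$ is an $n$-torus. Further examples are in Remark \ref{rem-ex}. Our main result removes all homogeneity in two variables.

\begin{theorem}\label{thm3}
A non-constant polynomial $g$ on $\C^2$ fails to be rigid if and only if both of the following hold.
\begin{enumerate}
\item[(a)] There are analytic maps $G:\B_2\to\D$ and $\varphi:\D\to\C$ and a curve $V$ in $\B_2$ such that $g=\varphi\circ G$ and $G|_V:V\to\D$ is proper.
\item[(b)] There are no orthonormal linear coordinates in which $g=\psi(z_1^{L_1}z_2^{L_2})$, with $\psi$ a polynomial and $L_1,L_2\geq1$.
\end{enumerate}
\end{theorem}

Condition (a) is a two-variable counterpart of Thomson's factorization of a symbol through a finite Blaschke product \cite{Th}. Among the polynomials that satisfy (a), the rigid ones are exactly the polynomials in one of Le's monomials. For example, $z_1+z_2^2h$ is not rigid if $h$ is a polynomial with $|h|\leq1/2$ on $\B_2$; take $G=g$ and $V=\{z_2=0\}$. Such examples are exceptional.

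\begin{corollary}\label{cor}
For each $d\geq2$, the non-rigid polynomials on $\C^2$ of degree at most $d$ lie in a proper real algebraic subset of the space of all polynomials of degree at most $d$. The polynomial $z_1+\varepsilon z_1^2z_2$ is rigid for every $\varepsilon\neq0$.
\end{corollary}

We do not obtain a classification of all polynomials when $n\geq3$; see Remark \ref{rem-last}.

We use standard facts about analytic sets \cite{Ch} and semialgebraic sets \cite{BCR}. One of them is the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}: if $\phi_1,\phi_2$ are continuous semialgebraic functions on a compact semialgebraic set and $\phi_1$ vanishes wherever $\phi_2$ does, then $|\phi_1|^N\leq C|\phi_2|$ for some $N$ and $C$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Commuting with symbols in the ball algebra}\label{sec2}

Let $g$ be as in Theorem \ref{thm1}. Write $\Cg$ for the algebra of bounded operators that commute with $T_{g_1},\dots,T_{g_k}$, and $\Kg$ for the ideal of compact operators in $\Cg$. It is known that $\mathfrak T$ contains the compact operators and that $[S,T_{z_j}]$ is compact for all $S\in\mathfrak T$; see \cite{Cob} and \cite[Section 2]{Le}. The next reduction goes back to \cite{Cu}.

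\begin{lemma}\label{reduce}
Every element of $\Kg$ is quasinilpotent. The map $g$ is rigid if and only if $\Kg=\{0\}$.
\end{lemma}

\begin{proof}
The eigenspace of $K\in\Kg$ for a non-zero eigenvalue would be finite dimensional and invariant under each $T_{g_i}$. This is impossible, because multiplication by a non-constant analytic function has no eigenvectors. So $K$ is quasinilpotent. A non-zero analytic Toeplitz operator is not quasinilpotent, and $\Kg\subset\mathfrak T$. Hence $\Kg=\{0\}$ if $g$ is rigid.

Conversely, suppose $\Kg=\{0\}$ and $S\in\mathfrak T\cap\Cg$. Then $[S,T_{z_j}]\in\Kg$, so $S$ commutes with every $T_{z_j}$. Thus $S$ is multiplication by $S1$, which must be bounded.
\end{proof}

As in Lomonosov's argument \cite{Lo}, we shall contradict quasinilpotence by producing an eigenvalue. To do so we need to divide by functions that have zeros in $\B$. The following construction makes this possible.

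For $\lambda\in\C^k$ put $N_\lambda=\sum_i(g_i-\lambda_i)H$ and $H_\lambda=H/\overline{N_\lambda}$. Let $\|f\|_\lambda$ be the norm of the class of $f$ in $H_\lambda$. Each $S\in\Cg$ induces an operator $S_\lambda$ on $H_\lambda$ with $\|S_\lambda\|\leq\|S\|$. If $S\in\Kg$, then $S_\lambda$ is compact and quasinilpotent. Since the functions in $N_{g(z)}$ vanish at $z$, \eqref{point} gives
\begin{equation}\label{fiber}
|f(z)|\leq(1-|z|^2)^{-\kappa}\|f\|_{g(z)}.
\end{equation}

Fix $a\in\B$. Since $g$ is non-constant on some complex line through $a$, we can choose $v\in\C^n$ and an open ball $O$ centered at $a$ such that $z+tv\in\B$ for $z\in\overline O$ and $|t|\leq1$, and such that
\[
g(a)\notin E:=g(Q),\qquad\text{where }Q=\{z+tv:z\in\overline O,\ |t|=1\}.
\]
Put $\|f\|_E=\sup_{\lambda\in E}\|f\|_\lambda$. By \eqref{fiber} and the maximum principle,
\begin{equation}\label{eval}
|f(z+tv)|\leq C\|f\|_E\qquad(f\in H,\ z\in O,\ |t|\leq1).
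\end{equation}
Let $\mathcal X$ be the completion of $H$ in the norm $\|\cdot\|_E$. By \eqref{eval}, elements of $\mathcal X$ can be evaluated at these points $z+tv$. Let $\mathcal B$ be the completion of $\Cg$ in the norm $\sup_{\lambda\in E}\|S_\lambda\|$. This is a Banach algebra that acts on $\mathcal X$ and on each $H_\lambda$ with $\lambda\in E$.

The closure of $\Kg$ in $\mathcal B$ is an ideal, which we call $\mathcal R$. The closure of $\{T_f:f\in A(\B)\}$ is a commutative subalgebra $\mathcal A$, and in it we write $f$ for $T_f$. Every character of $\mathcal A$ is given on $A(\B)$ by evaluation at a point of $\overline\B$. These points form a compact set $\Sigma$. Finally, let $\mathcal N_\lambda$ be the closure of $N_\lambda$ in $\mathcal X$. It is invariant under $\mathcal B$, and its elements vanish on $O\cap g^{-1}(\lambda)$. We refer to all these objects as the \emph{localization at $a$}.

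\begin{lemma}\label{key}
The localization at $a$ has the following properties.
\begin{enumerate}
\item If $w\in\B$ and $f\mapsto f(w)$ is continuous on $H$ for $\|\cdot\|_E$, then $w\in\Sigma$.
\item If $w\in\Sigma$ and $g(w)=g(a)$, then $w\in\B$.
\item If $R\in\mathcal R$ and $z\in O$, then $|(R^m1)(z)|^{1/m}\to0$ as $m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $f\in A(\B)$ we have $|f(w)|\leq C\|T_f1\|_E\leq C\|T_f\|_{\mathcal B}$. So evaluation at $w$ extends to a character of $\mathcal A$.

(2) Regard $\mathcal A$ as an algebra of bounded families of operators on the spaces $H_\lambda$, $\lambda\in E$. Adjoin the continuous scalar functions of $\lambda\in E$, and let $\mathcal A'$ be the resulting commutative Banach algebra. In $\mathcal A'$, the element $g_i$ equals the scalar function $\lambda_i$. Hence every character of $\mathcal A'$ is given on $A(\B)$ by a point of the compact set $\overline\B\cap g^{-1}(E)$. The spectral radius of a polynomial $p$ in $\mathcal A$ is therefore at most the maximum of $|p|$ on this set. For $w\in\Sigma\cap\Sp$, take $p(z)=1+\langle z,w\rangle$. Its spectral radius is at least $2$, and $|p|<2$ on $\overline\B\setminus\{w\}$. Thus $g(w)\in E$, so $g(w)\neq g(a)$.

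(3) For $\lambda\in E$, the operator $R_\lambda$ is a norm limit of compact quasinilpotent operators. It is quasinilpotent, because an isolated point of the spectrum persists under small perturbations. By \eqref{fiber}, $|(R^m1)(w)|\leq C\|R_{g(w)}^m\|$ for $w\in Q$. So the functions $m^{-1}\log|(R^m1)(z+tv)|$ of $t$ are uniformly bounded above on the unit circle and tend to $-\infty$ at each of its points. They are subharmonic in $\D$ and upper semicontinuous on $\overline\D$. The sub-mean value inequality and Fatou's lemma give the same limit at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose $g$ is not rigid, so that $\Kg\neq\{0\}$. Let $Z$ be the set of common zeros of the functions $K1$, $K\in\Kg$. Since $Kp=(KT_p)1$ for polynomials $p$, we have $Z\neq\B$.

Take $a\in\B$, put $\lambda=g(a)$, and localize at $a$. By Lemma \ref{key}, the compact set $\Sigma_0=\Sigma\cap g^{-1}(\lambda)$ contains $a$ and lies in $\B$. We claim that it meets $Z$. This will show that $g(Z)=g(\B)$.

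Assume that it does not. Choose $K_1,\dots,K_s\in\Kg$ such that the functions $F_i=K_i1$ have no common zero on $\Sigma_0$. Let $\mathcal A_0$ be the quotient of $\mathcal A$ by the closed ideal generated by the $g_i-\lambda_i$. It acts on $\mathcal X/\mathcal N_\lambda$, and its maximal ideal space is $\Sigma_0$. The holomorphic functional calculus of the coordinate functions gives a continuous homomorphism $F\mapsto\widehat F$ from the analytic functions on $\B$ into $\mathcal A_0$. The Gelfand transform of $\widehat F$ is $F|_{\Sigma_0}$. For $F\in H$, the Taylor polynomials converge to $F$ both in $H$ and locally uniformly, so $\widehat F\cdot1=F$ in $\mathcal X/\mathcal N_\lambda$.

By Gelfand theory there are $b_i\in\mathcal A$ with $\sum b_i\widehat F_i=1$ in $\mathcal A_0$. Then $R=\sum b_iK_i$ belongs to $\mathcal R$, and $R1\equiv1$ modulo $\mathcal N_\lambda$. Hence $(R^m1)(a)=1$ for all $m$. This contradicts Lemma \ref{key}(3) and proves the claim.

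In case (1), some $n$ components of $g$ map $\B$ onto a set with interior points. They map the null set $Z$ onto a null set, which is a contradiction.

In case (2), the rotations that preserve $z^L$ induce unitary operators in $\Cg$, so they preserve $Z$. Let $w\in Z$ with $w^L\neq0$. For $K\in\Kg$, the function $(K1)(e^{s_1}w_1,\dots,e^{s_n}w_n)$ on the hyperplane $\sum L_js_j=0$ vanishes for purely imaginary $s$, hence for all small $s$. So $Z$ contains an open piece of the hypersurface $z^L=w^L$. As $Z$ has only countably many irreducible components, $z^L$ takes only countably many values on $Z$. This contradicts $g(Z)=g(\B)$.
\end{proof}

\section{Commuting with weighted homogeneous polynomials}\label{sec3}

We first construct compact operators in the commutant. They are multi-valued versions of the weighted composition operator in Cowen's example \cite{Cow}.

\begin{lemma}\label{construct}
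Let $G:\B\to\D$ be analytic, and suppose $G|_V:V\to\D$ is proper for some curve $V$ in $\B$. Suppose also that $|u|\leq1-|G|$ on $\B$ for a polynomial $u\neq0$. Then there is a compact operator $K\neq0$ that commutes with $T_{\varphi\circ G}$ for every $\varphi\in H^\infty(\D)$.
\end{lemma}

\begin{proof}
The map $G|_V$ is a finite branched covering. For $f\in H$ and $\tau\in\D$, let $f^\sharp(\tau)$ be the sum of $f(w)$ over $w\in V\cap G^{-1}(\tau)$, counted with multiplicity. Then $f^\sharp$ is analytic on $\D$. The maximum of $|w|^2-1$ over the same points is a negative continuous subharmonic function of $\tau$. Comparison with $c\log|\tau|$ on an annulus shows that it is at most $-c(1-|\tau|)$. By \eqref{point},
\[
|f^\sharp(\tau)|\leq C(1-|\tau|)^{-\kappa}\|f\|.
\]
For an integer $N\geq\kappa$, the operator $Kf=u^N\cdot(f^\sharp\circ G)$ is therefore bounded from $H$ to $H^\infty(\B)$. By Montel's theorem and dominated convergence, it is compact on $H$. It commutes with $T_{\varphi\circ G}$, and $K1$ is a positive multiple of $u^N$.
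\end{proof}

Part (1) of the next lemma is a case of the work of Duchamp and Stout \cite{DS} on maximum modulus sets. We prove it because the same computation gives the estimates we need.

\begin{lemma}\label{moments}
Let $g$ be a polynomial with $g(0)=0$ and $\max_{\overline\B}|g|=1$. Put $M=\{\zeta\in\Sp:|g(\zeta)|=1\}$ and $\beta=\alpha+(n+1)/2$.
\begin{enumerate}
\item Every smooth submanifold contained in $M$ is totally real. In particular, $\dim M\leq n$.
\item $\|g^m\|^2\leq Cm^{-\beta}$ for $m\geq1$.
\item If $q$ is a polynomial and $M\setminus\{q=0\}$ has dimension $n$, then $\|qg^m\|^2\geq cm^{-\beta}$ for $m\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\zeta\in M$ and rotate so that $\zeta=(1,0,\dots,0)$. Since $|g|$ is maximal there, $d\log g(\zeta)=b\,dz_1$ with $b$ real. The Schwarz lemma gives $b\geq1$. The function $\rho=-\log|g|$ on $\Sp$ is non-negative and vanishes at $\zeta$. For $v\in\C^{n-1}$,
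\[
\rho\big(\sqrt{1-|v|^2},v\big)=\tfrac b2|v|^2-\operatorname{Re}P(v)+O(|v|^3),
\]
where $P$ is a complex quadratic form. The form $\operatorname{Re}P$ changes sign under $v\mapsto iv$. Hence the Hessian of $\rho$ at $\zeta$ cannot vanish on a complex line, and it is positive definite on a real subspace of dimension $n-1$. The first fact proves (1).

By the second fact, $\Sp$ has coordinates $(x,x')\in\mathbb R^{n-1}\times\mathbb R^n$ near $\zeta$, ranging over a box, in which $\rho$ is uniformly convex in $x$. Since $\rho\geq0$, each set $\{x:\rho(x,x')\leq t\}$ has diameter at most $C\sqrt t$. Covering $M$ by finitely many such boxes, we see that the subset $\{1-|g|\leq t\}$ of $\Sp$ has area at most $Ct^{(n-1)/2}$.

Now suppose $1-|g(r\zeta)|\leq t$, where $\zeta\in\Sp$ and $0\leq r<1$. The Schwarz lemma gives $1-r\leq t$, and then $1-|g(\zeta)|\leq Ct$. Hence $\nu_\alpha\{1-|g|\leq t\}\leq Ct^\beta$, and
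\[
\|g^m\|^2\leq\int_\B e^{-2m(1-|g|)}\,d\nu_\alpha\leq C\int_0^\infty2me^{-2mt}t^\beta\,dt\leq Cm^{-\beta}.
\]

For (3), choose a compact piece $M_0$ of an $n$-dimensional submanifold of $M$ on which $q$ has no zeros. On $\Sp$ we have $1-|g|^2\leq C\operatorname{dist}(\cdot,M_0)^2$. Consider the points $r\zeta$ with $1-r\leq1/m$ and $\operatorname{dist}(\zeta,M_0)\leq m^{-1/2}$. For large $m$, they satisfy $|g|\geq1-C/m$ and $|q|\geq c$. Since $M_0$ has codimension $n-1$ in $\Sp$, they form a set of $\nu_\alpha$-measure at least $cm^{-\beta}$.
\end{proof}

The idea of testing a compact operator on high powers of the symbol is taken from the monomial case \cite{Cu,Le,T3}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Normalize so that $\max_{\overline\B}|g|=1$. A semialgebraic set of dimension less than $n$ lies in the zero set of a non-zero analytic polynomial. Indeed, $z_1,\dots,z_n$ are algebraically dependent on each component of its real Zariski closure. On the other hand, a totally real submanifold of dimension $n$ is a set of uniqueness for analytic functions. So (2) and (3) are equivalent by Lemma \ref{moments}(1).

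Suppose (2) fails. The \L ojasiewicz inequality gives a polynomial $u\neq0$ with $|u|\leq1-|g|$ on $\B$. For $\zeta\in M$, the map $g:\B\to\D$ is proper on the curve $\{t\star\zeta:t\in\D\}$. By Lemmas \ref{construct} and \ref{reduce}, $g$ is not rigid.

Now suppose that (2) holds and that $0\neq K\in\Kg$. Put $(U_sf)(z)=f(e^{is}\star z)$. Since $U_sT_gU_{-s}=e^{ids}T_g$, the operators
\[
K_l=\frac1{2\pi}\int_0^{2\pi}e^{-ils}U_sKU_{-s}\,ds\qquad(l\in\mathbb Z)
\]
belong to $\Kg$, and one of them is non-zero. Each $K_l$ shifts the weighted degree by $l$, so it maps polynomials to polynomials. Choose $l$ and a polynomial $p$ with $q=K_lp\neq0$.

By (2), no non-zero polynomial vanishes on $M\setminus\{q=0\}$, so this set has dimension $n$. By Lemma \ref{moments}(2), the sequence $m^{\beta/2}pg^m$ is bounded in $H$. It tends to zero pointwise, hence weakly. Its image $m^{\beta/2}qg^m$ under $K_l$ must then tend to zero in norm, contrary to Lemma \ref{moments}(3). Thus $\Kg=\{0\}$.
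\end{proof}

\begin{remark}\label{rem-ex}
The determinant on $\C^{m\times m}=\C^{m^2}$ is rigid, since $M=m^{-1/2}U(m)$ has dimension $m^2$. A non-zero form $\sum a_jz_j^2$ is rigid exactly when $|a_1|=\dots=|a_n|$. For $n\geq2$ and $d\geq3$, the polynomial $z_1^d+\dots+z_n^d$ is not rigid, since $M$ lies on the coordinate axes.
\end{remark}

\section{Commuting with polynomials in two variables}\label{sec4}

From now on $n=2$ and $g$ is a non-constant polynomial. The vector field $\xi=(\partial_2g,-\partial_1g)$ is tangent to the level sets of $g$. Put
\[
\theta(z)=\langle\xi(z),z\rangle,\qquad\Theta=\{\zeta\in\Sp:\theta(\zeta)=0\}.
\]
Let $z(t)$ be the complex flow of $\xi$ starting at $z\in\overline\B$. For small $t$ we have $|z(t)|^2\leq|z|^2+2\operatorname{Re}(t\theta(z))+C|t|^2$. So there is $s_0>0$, independent of $z$, such that
\begin{equation}\label{flow}
\big|z\big(-s\overline{\theta(z)}\big)\big|^2\leq|z|^2-s|\theta(z)|^2\qquad(0\leq s\leq s_0).
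\end{equation}

\begin{lemma}\label{depth}
If $g=\varphi\circ G$ with $G:\B\to\D$ and $\varphi$ analytic, then $1-|G(z)|\geq c\,(1-|z|^2+|\theta(z)|^2)$ on $\B$.
\end{lemma}

\begin{proof}
The path in \eqref{flow} stays in $\B$, and $g$ is constant on it. So is $G$, because $\varphi$ has discrete fibers. Now apply the Schwarz--Pick estimate $1-|G(w)|\geq c(1-|w|^2)$ at the end point of the path.
\end{proof}

\begin{lemma}\label{selfdual}
If (b) holds, then a non-zero analytic polynomial vanishes on $\Theta$.
\end{lemma}

\begin{proof}
We assume that $\Theta$ is Zariski dense in $\C^2$ and show that (b) fails. Write $z\cdot w=z_1w_1+z_2w_2$ and $z\wedge w=z_1w_2-z_2w_1$. Factor $\xi=q\eta$, where $q$ is a polynomial and the components of $\eta$ are coprime. Let $e$ be the degree of $\eta$ and let $\eta^0$ be its homogeneous part of degree $e$. The field $\eta^0$ annihilates the leading part of $g$. By Euler's identity it is not radial, that is, $z\wedge\eta^0(z)\not\equiv0$.

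Where $z\wedge\eta(z)\neq0$, the equations
\begin{equation}\label{tangent}
z\cdot w=1,\qquad\eta(z)\cdot w=0
\end{equation}
have the unique solution $w=\Phi(z):=(\eta_2,-\eta_1)/(z\wedge\eta)$. On the Zariski dense set $\Theta'=\Theta\setminus\{q\,(z\wedge\eta)=0\}$ we have $\Phi(z)=\bar z$. Put $\Phi^*(w)=\overline{\Phi(\bar w)}$. Then $\Phi^*\circ\Phi$ is the identity on $\Theta'$, so $\Phi$ is birational.

Take $w$ generic. The line $z\cdot w=1$ misses the finitely many zeros of $\eta$, so the solutions $z$ of \eqref{tangent} are exactly the points of $\Phi^{-1}(w)$. They are simple solutions, because $w$ is a regular value of $\Phi$. On this line, which has direction $v=(w_2,-w_1)$, the polynomial $\eta(z)\cdot w$ has degree $e$ and leading coefficient $v\wedge\eta^0(v)\neq0$. So $\Phi^{-1}(w)$ has $e$ points, and $e=1$.

Write $\eta(z)=Pz+b$ with a matrix $P$. On $\Theta'$ we have $\langle z,Pz+b\rangle=0$, that is, $(P^*z)\cdot\bar z+\langle z,b\rangle=0$. Substituting $\bar z=\Phi(z)$ gives the polynomial identity
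\[
(P^*z)\wedge(Pz+b)+\langle z,b\rangle\,z\wedge(Pz+b)=0.
\]
Its cubic part shows that $b=0$. The matrix $P$ is then invertible, since the components of $\eta$ are coprime. The identity now says that $P^{-1}P^*$ is scalar, so $P$ is normal. In suitable orthonormal coordinates, $\eta=(\mu_1z_1,\mu_2z_2)$ with $\mu_1\mu_2\neq0$. Since $\eta$ annihilates $g$, only monomials $z_1^{m_1}z_2^{m_2}$ with $\mu_1m_1+\mu_2m_2=0$ occur in $g$. These are the powers of a single monomial $z_1^{L_1}z_2^{L_2}$ with $L_1,L_2\geq1$.
\end{proof}

To show that (a) is necessary, we need a backward shift along the level sets of $g$. We build it from Leibenzon's solution of Gleason's problem (see \cite[Section 6.6]{Ru}). For $f\in H$ and $w\in\B$, or for a polynomial $f$ and any $w\in\C^2$, put
\[
(D^w_jf)(z)=\int_0^1(\partial_jf)(w+t(z-w))\,dt,\qquad B_wf=(D_2^wg)\,D_1^wf-(D_1^wg)\,D_2^wf.
\]
Since $f-f(w)=\sum_j(z_j-w_j)D_j^wf$, and likewise for $g$, we have
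\begin{equation}\label{shift}
\begin{aligned}
(z_1-w_1)B_wf&=(D_2^wg)(f-f(w))-(g-g(w))D_2^wf,\\
(z_2-w_2)B_wf&=-(D_1^wg)(f-f(w))+(g-g(w))D_1^wf.
\end{aligned}
\end{equation}
Suppose the level set $X=g^{-1}(g(w))$ contains no critical point of $g$. Then $B_wf=h_w\,(f-f(w))$ on $X$, where
\[
h_w=\frac{D_2^wg}{z_1-w_1}=-\frac{D_1^wg}{z_2-w_2}.
\]
This function has a simple pole at $w$ and is analytic on the rest of $X$. Consequently, if $f|_X$ vanishes at $w$ to order at least $j$, then $B_w^jf=h_w^jf$ on $X$, and $(B_w^jf)(w)\neq0$ precisely when the order equals $j$. Note also that $(B_w^jf)(w)$ is always a finite linear combination of derivatives of $f$ at $w$.

\begin{lemma}\label{bounded}
The operators $B_w$ are bounded on $H$ and depend analytically on $w\in\B$.
\end{lemma}

\begin{proof}
Since $(B_wf)(z)$ is analytic in $(z,w)$, it suffices to bound $\|D_j^w\|$ uniformly for $|w|\leq r<1$. Use polar coordinates $z=w+\rho\omega$, with $\omega\in\Sp$ and $0\leq\rho<b(\omega)$. Then $1-|z|^2$ is comparable to $b(\omega)-\rho$. Put $\rho_0=(1-r)/2$. Cauchy's estimates give $|D_j^wf(z)|\leq C\|f\|$ for $\rho\leq\rho_0$, and
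\[
|D_j^wf(z)|\leq C\|f\|+C\int_{\rho_0}^\rho|\nabla f(w+s\omega)|\,ds\qquad(\rho>\rho_0).
\]
On each ray we apply Hardy's inequality
\[
\int_{\rho_0}^b\Big(\int_{\rho_0}^\rho F\Big)^2(b-\rho)^\alpha\,d\rho\leq\frac4{(\alpha+1)^2}\int_{\rho_0}^bF(\rho)^2(b-\rho)^{\alpha+2}\,d\rho.
\]
The conclusion follows from the standard estimate $\int|\nabla f|^2(1-|z|^2)^2\,d\nu_\alpha\leq C\|f\|^2$; see \cite[Theorem 2.16]{Zhu}.
\end{proof}

In the next three statements we assume that (b) holds and fix a non-zero $K\in\Kg$. Put $\Omega=g(\B)$ and $\delta(\lambda)=\operatorname{dist}(\lambda,\C\setminus\Omega)$. By \eqref{flow}, every $\zeta\in\overline\B$ with $g(\zeta)\notin\Omega$ lies in $\Theta$. So Lemma \ref{selfdual} and the \L ojasiewicz inequality give a polynomial $u\neq0$ with
\[
|u|\leq\delta\circ g\quad\text{on }\overline\B.
\]
Let $\Gamma$ be the zero set of $u$ in $\C^2$. As in the one-variable argument of \cite{CF,T1}, we first examine the level sets near $\partial\Omega$.

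\begin{lemma}\label{jets}
There are a domain $\Delta^+\subset\Omega$ and analytic maps $y_1,\dots,y_q:\Delta^+\to\B$, with $q\geq1$, that have the following properties.
\begin{enumerate}
\item Each $\lambda\in\Delta^+$ is a regular value of $g$. The set $\Gamma\cap g^{-1}(\lambda)$ is finite, and its points in $\B$ are the distinct points $y_1(\lambda),\dots,y_q(\lambda)$.
\item For every $j$ there is $N$ such that all derivatives of $K(u^Nf)$ of order at most $j$ vanish at $y_i(\lambda)$, for all $f\in H$, all $\lambda\in\Delta^+$ and all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The semialgebraic set $g(\Gamma\cap\Sp)$ has dimension at most one and contains the infinite semialgebraic set $\partial\Omega$. So all but finitely many $\lambda_0\in\partial\Omega$ are centers of disks $\Delta$ with the following properties:
\begin{itemize}
\item $I=\Delta\cap\partial\Omega=\Delta\cap g(\Gamma\cap\Sp)$ is a real analytic arc that splits $\Delta$ into two domains;
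\item $\Delta$ contains no critical value of $g$;
\item $\Gamma\cap g^{-1}(\Delta)$ is the disjoint union of the images of finitely many algebraic analytic maps $y_i:\Delta\to\C^2$ with $g(y_i(\lambda))=\lambda$.
\end{itemize}
Fix such a disk. Some $\zeta\in\Sp$ has $g(\zeta)=\lambda_0$, and it equals $y_i(\lambda_0)$ for some $i$. As $\zeta\in\Theta$, the kernel of $dg(\zeta)$ is $\zeta^\perp$. Since $dg(y_i')=1$, it follows that $\langle y_i'(\lambda_0),\zeta\rangle\neq0$. Hence $y_i(\lambda)\in\B$ for some $\lambda\in\Delta$. Let $\Delta^+$ be the component of $\Delta\setminus I$ that contains this $\lambda$. Then $\Delta^+\subset\Omega$. Each branch maps $\Delta^+$ either into $\B$ or into the complement of $\overline\B$. We keep the branches of the first kind, and (1) holds.

For $\lambda\in\Omega$ choose $\lambda^*\notin\Omega$ with $|\lambda-\lambda^*|=\delta(\lambda)$. The function $v=u/(g-\lambda^*)$ is analytic on $\B$ and bounded by $1$. Since $u=(g-\lambda)v+(\lambda-\lambda^*)v$, we get $\|uf\|_\lambda\leq\delta(\lambda)\|f\|_\lambda$. By \eqref{fiber},
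\[
|K(u^Nf)(z)|\leq\|K\|\,\|f\|\,\delta(g(z))^N(1-|z|^2)^{-\kappa}.
\]
The \L ojasiewicz inequality gives $\mu\geq1$ such that $1-|y_i(\lambda)|\geq c\,\delta(\lambda)^\mu$ for $\lambda\in\Delta^+$ near $\lambda_0$. On the ball of radius $\frac c2\delta(\lambda)^\mu$ about $y_i(\lambda)$ we have $\delta\circ g\leq C\delta(\lambda)$. By Cauchy's estimates, the derivatives of $K(u^Nf)$ of order at most $j$ at $y_i(\lambda)$ are $O(\delta(\lambda)^{N-\mu(\kappa+j)})$. If $N>\mu(\kappa+j)$, they are analytic functions of $\lambda\in\Delta^+$ that tend to zero along a subarc of $I$. So they vanish identically.
\end{proof}

\begin{lemma}\label{cycle}
For some $r\geq1$ there are a curve $Y$ in $\B^r$ and integers $j_1,\dots,j_r,s_1,\dots,s_r,N\geq0$ with the following properties. On $Y$ we have $g(y_1)=\dots=g(y_r)$, and the common value $\lambda(y)$ is non-constant. For $y=(y_1,\dots,y_r)\in\B^r$ put $y_{r+1}=y_1$ and
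\[
p_{i,y}=B_{y_{i+1}}^{s_i}(u^N),\qquad R_{i,y}=B_{y_i}^{j_i}KT_{p_{i,y}},\qquad c_i(y)=(R_{i,y}1)(y_i).
\]
Then no $c_i$ vanishes identically on $Y$, and for all $y\in Y$, $f\in H$ and $1\leq i\leq r$,
\begin{align}
(B_{y_i}^jKf)(y_i)&=0\qquad(0\leq j<j_i),\label{vanish}\\
(R_{i,y}f)(y_i)&=c_i(y)f(y_{i+1}).\label{step}
\end{align}
\end{lemma}

\begin{proof}
We use the branches from Lemma \ref{jets}. For $1\leq i\leq q$, let $j_i$ be the least $j$ such that $(B^j_{y_i(\lambda)}Kf)(y_i(\lambda))\neq0$ for some $f\in H$ and $\lambda\in\Delta^+$. Such a $j$ exists. Otherwise every $Kf$ would vanish to infinite order at $y_i(\lambda)$ along each level set, hence on an open subset of $\B$. Put
\[
\ell_{i,\lambda}(f)=\big(B^{j_i}_{y_i(\lambda)}Kf\big)(y_i(\lambda)).
\]
This bounded functional is non-zero for $\lambda$ outside a discrete set. It annihilates $(g-\lambda)H$, because $K$ commutes with $T_g$. By Lemma \ref{jets}(2), it also annihilates $u^NH$ for an $N$ independent of $i$ and $\lambda$.

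Fix $i$ and $\lambda$ with $\ell=\ell_{i,\lambda}\neq0$, and let $X=g^{-1}(\lambda)\subset\C^2$. On polynomials, $\ell$ factors through the finite dimensional algebra $\C[z]/(g-\lambda,u^N)$. Thus $\ell=\sum_w\ell_w$, summed over $w\in\Gamma\cap X$. Here $\ell_w$ is a combination of derivatives along $X$ at $w$, of order less than the vanishing order $o_w$ of $u^N|_X$ at $w$.

Choose $w$ with $\ell_w\neq0$ and let $e$ be the order of $\ell_w$. Put $s=o_w-e$ and $p=B_w^s(u^N)$. The polynomial $p$ equals $h_w^su^N$ on $X$. So it has order exactly $e$ at $w$, and order at least $o_{w'}$ at every other $w'\in\Gamma\cap X$. Therefore
\begin{equation}\label{pure}
\ell(pf)=\ell(p)f(w)\quad\text{for all polynomials }f,\qquad\ell(p)\neq0.
\end{equation}
In particular, evaluation at $w$ is bounded in the norm of $H$. This forces $w\in\B$, so $w=y_{i'}(\lambda)$ for some $i'$, and \eqref{pure} extends to all $f\in H$.

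For each $i$, one pair $(i',s)$ occurs for uncountably many $\lambda$. We fix such a pair and write $s_i=s$. By analyticity, the identity in \eqref{pure} then holds for all $\lambda\in\Delta^+$. The self-map $i\mapsto i'$ of $\{1,\dots,q\}$ has a cycle, which we relabel as $1\mapsto2\mapsto\dots\mapsto r\mapsto1$.

The points $(y_1(\lambda),\dots,y_r(\lambda))$, $\lambda\in\Delta^+$, form a connected, smooth, relatively open subset of the analytic set
\[
\{y\in(\Gamma\cap\B)^r:g(y_1)=\dots=g(y_r)\}.
\]
Let $Y$ be the irreducible component that contains them. The identities \eqref{vanish} and \eqref{step} hold at these points. By Lemma \ref{bounded} they hold on all of $Y$.
\end{proof}

The curve $\{(y_1,y):y\in Y\}$ lies in the purely two-dimensional analytic set $\{(z,y)\in\B\times Y:g(z)=\lambda(y)\}$. Let $W$ be an irreducible component of this set that contains the curve. The following proposition is the central step.

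\begin{proposition}\label{proper}
The projections $Y\to\B$, $y\mapsto y_1$, and $W\to\B$, $(z,y)\mapsto z$, are proper.
\end{proposition}

\begin{proof}
We first show that a point $y^0\in\overline Y$ lies in $\B^r$ as soon as one of its entries lies in $\B$. This gives the first assertion.

Suppose $y_i^0\in\B$, and localize at $a=y_i^0$. Choose $y^\nu\in Y$ with $y^\nu\to y^0$, $y_i^\nu\in O$ and $c_i(y^\nu)\neq0$. By \eqref{step}, $f(y_{i+1}^\nu)$ is a linear combination of derivatives of $KT_{p_{i,y^\nu}}f$ at $y_i^\nu$. By \eqref{eval} and Cauchy's estimates, it is continuous in $f$ for the norm $\|\cdot\|_E$. Lemma \ref{key}(1) gives $y^\nu_{i+1}\in\Sigma$. Hence $y^0_{i+1}\in\Sigma$, and $y^0_{i+1}\in\B$ by Lemma \ref{key}(2). Going around the cycle, we obtain $y^0\in\B^r$.

Now put $R_y=R_{1,y}\cdots R_{r,y}$ and $F_m(z,y)=(R_y^m1)(z)$. The functions $F_m$ are analytic on $\B\times\B^r$, and the functions $|F_m|^{1/m}$ are locally uniformly bounded. By \eqref{step},
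\begin{equation}\label{eigen}
F_m(y_1,y)=\big(c_1(y)\cdots c_r(y)\big)^m\qquad(y\in Y).
\end{equation}

Assume that $W\to\B$ is not proper. Then a sequence in $W$ converges to a point $(a,y^0)$ with $a\in\B$ and $y^0\notin\B^r$. By the first part of the proof, every $y_i^0$ lies in $\Sp$. Also $g(y_i^0)=g(a)$. Localize at $a$. By Lemma \ref{key}(2), no $y_i^0$ belongs to $\Sigma$. So the relatively open set
\[
W_0=\{(z,y)\in W:z\in O,\ y_1,\dots,y_r\notin\Sigma\}
\]
is not empty.

Fix $(z,y)\in W_0$ and put $\lambda=g(z)$. Let $w=y_i$. Since $w\notin\Sigma$, there are $b_1,b_2\in\mathcal A$ with $b_1(z_1-w_1)+b_2(z_2-w_2)=1$, where $z_1,z_2$ stand for the coordinate functions. Put $k_i=b_1D_2^wg-b_2D_1^wg\in\mathcal A$. By \eqref{shift},
\[
B_wf\equiv k_if\pmod{\mathcal N_\lambda}\qquad\text{whenever }f\in H\text{ and }f(w)=0.
\]
By \eqref{vanish}, in the product $R_{i,y}f$ each factor $B_{y_i}$ is applied to a function that vanishes at $y_i$. Hence
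\[
R_{i,y}f\equiv k_i^{j_i}KT_{p_{i,y}}f\pmod{\mathcal N_\lambda}\qquad(f\in H).
\]
The operators on the right belong to $\mathcal R$. Let $R$ be their product, taken in the order $i=1,\dots,r$. Since $\mathcal N_\lambda$ is invariant under $\mathcal B$, we get $R_y^m1\equiv R^m1$ for all $m$. Thus $F_m(z,y)=(R^m1)(z)$, and Lemma \ref{key}(3) shows that $m^{-1}\log|F_m|\to-\infty$ pointwise on $W_0$.

A sequence of subharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem 3.2.12]{Ho}. The second alternative is impossible if the sequence tends to $-\infty$ on an open set. Using chains of coordinate balls, we conclude that $m^{-1}\log|F_m|\to-\infty$ on the whole connected manifold of regular points of $W$. But for all $y\in Y$ outside a discrete set, $(y_1,y)$ is a regular point of $W$ and $c_1(y)\cdots c_r(y)\neq0$. This contradicts \eqref{eigen}.
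\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If (b) fails, then $g$ is rigid by Theorem \ref{thm1}(2). So assume that (b) holds.

Suppose (a) holds. By Lemmas \ref{depth} and \ref{selfdual} and the \L ojasiewicz inequality, there is a polynomial $u\neq0$ with $|u|\leq1-|G|$ on $\B$. The function $\varphi$ is bounded, because $G$ is onto. Lemmas \ref{construct} and \ref{reduce} show that $g$ is not rigid.

Conversely, suppose $g$ is not rigid. Then $\Kg\neq\{0\}$, and we have $Y$ and $W$ as above. The proper map $W\to\B$ has discrete fibers, so it is a finite branched covering, say of degree $d$. Its fibers, counted with multiplicity, define an analytic map $F$ from $\B$ to the symmetric product $Y^d/S_d$. The values of $F$ lie in the one-dimensional analytic subset $\Lambda$ of unordered $d$-tuples whose members have the same value of $\lambda$. This common value is a bounded analytic function $\tilde\lambda$ on $\Lambda$, and $g=\tilde\lambda\circ F$.

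Since $F$ is non-constant, it lifts to the normalization of an irreducible component of $\Lambda$. This Riemann surface carries a non-constant bounded analytic function, so its universal cover is $\D$. As $\B$ is simply connected, $F=\pi\circ G$ with $G:\B\to\D$ and $\pi:\D\to\Lambda$ analytic. Thus $g=\varphi\circ G$, where $\varphi=\tilde\lambda\circ\pi$.

By Proposition \ref{proper} and the proper mapping theorem, $V=\{y_1:y\in Y\}$ is a curve in $\B$. Every $y\in Y$ is a member of the tuple $F(y_1)=\pi(G(y_1))$. So if $G(y_1)$ stays in a compact subset of $\D$, then $y$ stays in a compact subset of $Y$. Hence $G|_V$ is proper, and (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $g$ be non-constant and not rigid, and take $G$ and $V$ from Theorem \ref{thm3}. Lemma \ref{depth} shows that $\overline V\cap\Sp\subset\Theta$. There are two cases.

\emph{Case 1: $G|_V$ has degree one.} Then $(G|_V)^{-1}\circ G$ is an analytic self-map of $\B$ whose fixed point set is $V$. Such fixed point sets are affine \cite[Theorem 8.2.3]{Ru}. So $V$ is the intersection of $\B$ with a complex line, and $\Theta$ contains the circle in which this line meets $\Sp$.

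\emph{Case 2: $G|_V$ has larger degree.} Then the set
\[
\Xi=\{(\zeta,\zeta')\in\Theta^2:\zeta\neq\zeta',\ g(\zeta)=g(\zeta')\}
\]
is infinite. Otherwise, take two distinct points of $V$ with the same image under $G$. Choose a polynomial $P$ on $\C^2\times\C^2$ that vanishes on the diagonal and on $\Xi$, but not at this pair. The maximum of $|P(w,w')|$ over $w,w'\in V\cap G^{-1}(\tau)$ is subharmonic in $\tau$ and tends to zero as $|\tau|\to1$. It is not identically zero, which is a contradiction.

We now count real dimensions in the space $\mathcal P_d$ of polynomials of degree at most $d$.

For Case 1, write the line as $z_2=b$ in suitable orthonormal coordinates. The circle lies in $\Theta$ exactly when
\[
(1-|b|^2)\,\partial_2g(z_1,b)\equiv\bar b\,z_1\partial_1g(z_1,b).
\]
Testing on $(z_2-b)z_1^m$ for $m<d$, and on $z_1^d$, we see that this imposes $d+1$ independent complex linear conditions on $g$ if $b\neq0$, and $d$ conditions if $b=0$. The lines of these two types depend on $4$ and $2$ real parameters, respectively. Since $2(d+1)>4$ and $2d>2$, Case 1 is confined to a semialgebraic subset of $\mathcal P_d$ of smaller dimension.

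For Case 2, fix distinct $\zeta,\zeta'\in\Sp$. Choose affine coordinates $(s,t)$ in which they are $(0,0)$ and $(1,0)$. The line $t=0$ is tangent to $\Sp$ at neither point. Testing on $(1-s)t$, $st$ and $s$, we see that the complex linear conditions $\theta(\zeta)=0$, $\theta(\zeta')=0$ and $g(\zeta)=g(\zeta')$ on $g$ are independent. The pairs $(\zeta,\zeta')$ depend on $6$ real parameters. So the semialgebraic set of triples $(g,\zeta,\zeta')$ with $(\zeta,\zeta')\in\Xi$ has the same dimension as $\mathcal P_d$. Its projection to $\mathcal P_d$ can have infinite fibers only over a semialgebraic set of smaller dimension. Taking real Zariski closures proves the first assertion.

Finally, suppose that $g=z_1(1+\varepsilon z_1z_2)$ is not rigid, where $\varepsilon\neq0$. Here $\theta=\varepsilon z_1^2\bar z_1-\bar z_2(1+2\varepsilon z_1z_2)$. So $\Theta$ misses the coordinate axes and is invariant under $z\mapsto(e^{it}z_1,e^{-it}z_2)$. By Lemma \ref{selfdual}, it is then contained in finitely many hyperbolas $z_1z_2=b\neq0$. By the maximum principle, $V$ lies in one of them. On $V$ the non-constant function $g$ equals $(1+\varepsilon b)z_1$, so it is injective. We are therefore in Case 1. But a hyperbola contains no piece of a line, and this contradiction completes the proof.
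\end{proof}

\begin{remark}\label{rem-last}
Condition (a) is no longer necessary for non-rigidity when $n\geq3$. On $\B_3$, the polynomial $z_1+z_1^2z_2$ is not rigid, by \cite[Proposition 2.4]{Le}. If it had a factorization as in (a), then $G$ would be independent of $z_3$, and projecting $V$ would give such a factorization on $\B_2$. This is ruled out by Theorem \ref{thm3} and Corollary \ref{cor}. The proof of Proposition \ref{proper} uses the fact that the level sets are one-dimensional, and the classification of general polynomials in three or more variables remains open.
\end{remark}

\end{document}
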